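\documentclass[12pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath,a4wide}
\newtheorem{definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\title{A Short Proof for the Budaghyan--Carlet--Pott Classes of Almost Bent and Almost Perfect Nonlinear Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one short argument showing that the four classes of almost bent and almost perfect nonlinear polynomials of Budaghyan, Carlet and Pott are EA-inequivalent to all power functions. It needs neither their algebraic degrees nor a computer.
\end{abstract}

\section{Introduction}

Almost perfect nonlinear (APN) and almost bent (AB) functions are the S-boxes which best withstand differential and linear attacks. Until 2005, every known example was extended affine equivalent (EA-equivalent) to a power function. Budaghyan, Carlet and Pott \cite{BCP} then obtained four new classes by applying linear permutations to the graphs of the Gold functions \cite{Gold,Nyb}, an operation due to Carlet, Charpin and Zinoviev \cite{CCZ}. Their Theorems 1, 2 and 4 state that three of the classes are EA-inequivalent to power functions. The class in their Theorem 3 is separated only from the APN functions known at the time.

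Their method is to find the algebraic degree of each new function, to exhibit a nonaffine component of smaller degree, and to quote a result on the degrees of the functions $\tr(cx^d)$. For Theorem 4 this takes a long analysis of exponents, which the arXiv version writes out for the Gold function $x^3$. Theorem 3 relies there on a computer check and on a degree calculation which is omitted.

The proof below makes one calculation on the Gold function instead of one on each new function. By reading off two coefficients, we recover the vertical subspace $\{0\}\times\F_{2^m}$ from the affine geometry of the Gold graph. After a change of coordinates, this subspace projects onto a distinguished subspace of the new domain. For the four classes the projection is nonzero and proper. For a power function this is impossible, because its symmetries are transitive on the nonzero elements of the domain. We obtain all four theorems for all Gold exponents, the third with a stronger conclusion.

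Several ingredients have antecedents. The functions and, up to EA-equivalence, the changes of coordinates are those of \cite{BCP}. Jeong, Koo and Kwon \cite{JKK} give a unified derivation of the first two classes by an involution, which we follow; they prove inequivalence to the Gold function by degrees. The exchange of coordinates in our proof of Theorem 4 is a twist in the sense of Canteaut and Perrin \cite{CP}, and the dimension of our projection corresponds to their thickness. It is known that automorphisms of the Gold graph preserve the vertical direction (see \cite{KZ}, which draws on \cite{BC,Y12}, and see \cite{Dem} for general power functions), and the multiplicative symmetries of power functions are used in \cite{Y16} to decide equivalence. Our inequivalence criterion could be deduced from that group-theoretic work. We prove it directly, using the Boolean function $\gamma_F$ of \cite{CCZ} (see also \cite{EP}) and adapting an argument on second derivatives from \cite[Theorem 3.1]{PPKZ}. Other APN polynomials EA-inequivalent to power functions are constructed in \cite{Bud,BCL}. No result of these papers is assumed below.

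Section 2 fixes the notation and recalls why the Gold functions are APN and AB. Section 3 introduces the invariant, and Section 4 computes it for all functions CCZ-equivalent to a Gold function. The four theorems, numbered as in \cite{BCP}, are proved in Section 5.

\section{APN and AB functions}

Let $K=\F_{2^m}$ with $m\ge4$. The words linear and affine refer to $\F_2$. We write $\tr_{m/n}$ for the trace from $K$ to a subfield $\F_{2^n}$, and $\tr=\tr_{m/1}$. For a function $\varphi$ on $K$ or $K^2$, put $D_u\varphi(p)=\varphi(p+u)+\varphi(p)$. We call $u$ a \emph{period} of $\varphi$ if $D_u\varphi=0$. The periods, $0$ included, form a subspace.

A function $F:K\to K$ is \emph{APN} if $D_aF$ takes each value at most twice for every $a\ne0$. It is \emph{AB} if the largest absolute value of the sums
$$\lambda_F(a,b)=\sum_{x\in K}(-1)^{\tr(ax+bF(x))},\qquad b\neq0,$$
is $2^{(m+1)/2}$. The functions \emph{EA-equivalent} to $F$ are the functions $A_1\circ F\circ A_2+A$, with $A,A_1,A_2$ affine and $A_1,A_2$ bijective.

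Throughout the paper,
$$q=2^i,\qquad \gcd(i,m)=1,\qquad G(x)=x^{q+1}.$$
The fixed field of $z\mapsto z^q$ is $\F_2$, so $z\mapsto z^q+z$ maps $K$ two-to-one onto $\ker\tr$. For $m$ odd we have $\gcd(q^2-1,2^m-1)=1$, so the Gold function $G$ permutes $K$ and each of its subfields. Its inverse is then written $x^{1/(q+1)}$. The following facts are classical \cite{Gold,Nyb}.

\begin{Proposition}\label{gold}
For $a\ne0$, the derivative $D_aG$ maps $K$ two-to-one onto the affine hyperplane $\{y:\tr(y/G(a))=\tr(1)\}$. The function $G$ is APN, and it is AB when $m$ is odd.
\end{Proposition}
\emph{Proof.} The identity $D_aG(az)=G(a)(z^q+z+1)$ gives the first statement and the APN property. For $m$ odd and $b\ne0$, write
$$\lambda_G(a,b)^2=\sum_{z}(-1)^{\tr(az)}\sum_x(-1)^{\tr(bD_zG(x))}.$$
By the first statement, only $z=0$ and $z=z_b:=G^{-1}(1/b)$ contribute. The total is $2^m(1-(-1)^{\tr(az_b)})$, whose maximum is $2^{m+1}$. \hfill$\Box$

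\section{CCZ-equivalence and an EA-invariant}

Let $\Gamma_F=\{(x,F(x)):x\in K\}$. Two functions are \emph{CCZ-equivalent} if an affine permutation of $K^2$ takes the graph of one to the graph of the other. Let $\gamma_F:K^2\to\F_2$ be the indicator of the set of sums of two distinct points of $\Gamma_F$. Thus $\gamma_F(a,b)=1$ exactly when $a\neq0$ and $b$ is a value of $D_aF$.

\begin{definition}
Let $V_F$ be the set of $u\in K^2$ such that $D_u\gamma_F$ has more than four periods, and let $S_F\subseteq K$ be the set of first coordinates of the elements of $V_F$.
\end{definition}

\begin{Proposition}\label{ccz}
Let an affine permutation of $K^2$, with linear part $\cL$, take $\Gamma_F$ to $\Gamma_{F'}$. Then $V_{F'}=\cL(V_F)$. If $F$ is APN or AB, so is $F'$.
\end{Proposition}
\emph{Proof.} The first statement follows from $\gamma_{F'}\circ\cL=\gamma_F$. The second, due to \cite{CCZ}, holds because both properties are affine properties of the graph. Indeed, $F$ is APN if and only if different two-element subsets of $\Gamma_F$ have different sums. It is AB if and only if $\max_\chi|\sum_{p\in\Gamma_F}\chi(p)|=2^{(m+1)/2}$, where $\chi$ runs over the nontrivial characters of $K^2$; those depending only on the first coordinate give the sum $0$. \hfill$\Box$

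\begin{Proposition}\label{power}
The number $|S_F|$ is an EA-invariant. For a power function it is $1$ or $2^m$.
\end{Proposition}
\emph{Proof.} The map $(x,y)\mapsto(A_2^{-1}(x),\,A_1(y)+A(A_2^{-1}(x)))$ takes $\Gamma_F$ to the graph of $F'=A_1\circ F\circ A_2+A$. Hence the linear part of $A_2^{-1}$ takes $S_F$ onto $S_{F'}$. If $F(x)=x^d$, then $(x,y)\mapsto(cx,c^dy)$ preserves $\Gamma_F$, so $cS_F=S_F$ for all $c\ne0$. As $0\in S_F$, the set $S_F$ is $\{0\}$ or $K$. \hfill$\Box$

\section{Functions CCZ-equivalent to the Gold functions}

\begin{Proposition}\label{vertical}
We have $V_G=\{0\}\times K$.
\end{Proposition}
\emph{Proof.} For any $x\in K$ write $x_j=x^{q^j}$, with indices modulo $m$. Then $x_0,\dots,x_{m-1}$ are $x,x^2,\dots,x^{2^{m-1}}$ in some order. The products of distinct $x_j$ are therefore the functions $x^r$, $0\le r<2^m$. They are linearly independent over $K$, so we may compare their coefficients.

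Put $\pi(x)=x_2x_3\cdots x_{m-1}$. Then $\pi(0)=0$ and $\pi(x)=1/G(x)$ for $x\ne0$. By Proposition~\ref{gold},
$$\gamma_G(x,y)=\tr(y\pi(x))+(\text{a function of }x).$$
Let $u=(a,b)$. If $a=0$, then $D_u\gamma_G=\tr(b\pi(x))$ does not depend on $y$, so it has at least $2^m>4$ periods.

Now let $a\neq0$, and let $v=(c,e)$ be a period of $D_u\gamma_G$. The part of $D_vD_u\gamma_G$ which is linear in $y$ is $\tr(yD_cD_a\pi(x))$, so $D_cD_a\pi=0$. The coefficient of $x_4\cdots x_{m-1}$ (the constant term if $m=4$) in $D_cD_a\pi$ is
$$a_2c_3+a_3c_2=(ac^q+a^qc)^{q^2}.$$
Hence $(c/a)^q=c/a$, that is, $c\in\{0,a\}$.

If $c=0$, then
$$0=D_uD_v\gamma_G=D_a\tr(e\pi(x))=D_a\sum_j e_j\prod_{l\ne j,\,j+1}x_l .$$
Since $m\ge4$, only $j=0$ and $j=1$ contribute to the coefficient of $x_3\cdots x_{m-1}$. Writing $e=zG(a)$, this coefficient is
$$e_0a_2+e_1a_0=a_0a_1a_2\,(z+z^q).$$
Hence $e\in\{0,G(a)\}$.

So on the space of periods of $D_u\gamma_G$, the map $(c,e)\mapsto c$ has image and kernel of size at most two. There are at most four periods. \hfill$\Box$

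\begin{Proposition}\label{criterion}
Let $\cL=(L_1,L_2)$ be a linear permutation of $K^2$ with $\cL(\Gamma_G)=\Gamma_F$. Then $F$ is APN, it is AB if $m$ is odd, and
$$S_F=\{L_1(0,y):y\in K\}.$$
If this subspace is neither $\{0\}$ nor $K$, then $F$ is EA-inequivalent to every power function.
\end{Proposition}
\emph{Proof.} Propositions \ref{ccz} and \ref{vertical} give $V_F=\cL(\{0\}\times K)$. The rest follows from Propositions \ref{gold}--\ref{power}. \hfill$\Box$

\section{The four classes of AB and APN functions}

It remains to identify the graph of each function as $\cL(\Gamma_G)$ and to read off $L_1(0,y)$. Recall that $q=2^i$, where $i$ is arbitrary subject to $\gcd(i,m)=1$.

\begin{Theorem}\label{t1}
For odd $m>3$, the function
$$F(x)=x^{q+1}+(x^q+x)\tr(x^{q+1}+x)$$
is AB, and no power function is EA-equivalent to it.
\end{Theorem}

\begin{Theorem}\label{t2}
For even $m\ge4$, the function
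$$F(x)=x^{q+1}+(x^q+x+1)\tr(x^{q+1})$$
is APN, and no power function is EA-equivalent to it.
\end{Theorem}
\emph{Proof of Theorems \ref{t1} and \ref{t2}.} Put $\varepsilon=\tr(1)$ and $f(x)=\tr(G(x)+\varepsilon x)$. From $D_1G(x)=x^q+x+1$ we get, in both cases,
$$f(x+1)=f(x),\qquad F(x)=G(x+f(x))+\varepsilon f(x).$$
Thus $x'=x+f(x)$ satisfies $f(x')=f(x)$, and $x\mapsto x'$ is an involution. The linear involution
$$\cL(x,y)=(x,y)+\tr(y+\varepsilon x)\,(1,\varepsilon)$$
takes $(x',G(x'))$ to $(x,F(x))$. Proposition \ref{criterion} applies with $S_F=\F_2$. \hfill$\Box$

\medskip
\noindent\textbf{Remark 1} For these two theorems the inequivalence can be seen without the invariant. A power function $P(x)=x^d$ satisfies $D_aP(ax)=a^dD_1P(x)$. So if one of its derivatives in a nonzero direction is affine, all of them are, and its algebraic degree is at most $2$. This implication is preserved by EA-equivalence. It fails for $F$: the derivative $D_1F=D_1G$ is affine, while
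$$F(x)=x_0x_1+(x_0+x_1+1+\varepsilon)\sum_j(x_jx_{j+1}+\varepsilon x_j)$$
contains the cubic term $x_0x_1x_2$ exactly once when $m\ge4$. \hfill$\Diamond$

\begin{Theorem}\label{t3}
Let $6$ divide $m$, and let $T=\tr_{m/3}$. The function
$$F(x)=\Big[x+T\big(x^{2(q+1)}+x^{4(q+1)}\big)+\tr(x)\,T\big(x^{q+1}+x^{q^2(q+1)}\big)\Big]^{q+1}$$
is APN, and no power function is EA-equivalent to it.
\end{Theorem}
\emph{Proof.} Write $\F_8=\F_2\oplus E$, where $E=\{z\in\F_8:z+z^2+z^4=0\}$. The projection onto $E$ is $\rho(z)=z^2+z^4$. We note that
\begin{equation}\label{alt}
uv^q+u^qv\in\F_2\qquad\text{for }u,v\in E.
\end{equation}
Indeed, this expression is bilinear and alternating, so it vanishes on dependent pairs and has the same value on all bases of the plane $E$. Since squaring permutes the bases, that value is its own square.

The linear involution $\cL(x,y)=(x+\rho(T(y)),\,y)$ takes $(x,G(x))$ to $(P(x),G(x))$, where $P(x)=x+\rho(T(G(x)))$. Fix $x$, and put $\theta=T(G(x))$, $h=\rho(\theta)$ and $e=\tr(x)\in\{0,1\}$. Then $P(x)=x+h$ and $T(x)\in e+E$. Since $m/3$ is even, $T$ vanishes on $\F_8$. For $u\in E$ we therefore get, using (\ref{alt}),
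$$P(x+u)=x+h+u+\rho\big(uT(x)^q+u^qT(x)\big)=x+h+u+e(u+u^q).$$
The right side equals $x$ if we take $u=h$ for $e=0$, and $u=h^{q^2}$ for $e=1$. So $P$ is onto, hence bijective. As $h+\theta\in\F_2$, we have
$$P^{-1}(x)=x+h+e(h+h^{q^2})=x+\theta^2+\theta^4+e(\theta+\theta^{q^2}).$$
This is the expression in square brackets. Hence $F=G\circ P^{-1}$ and $\Gamma_F=\cL(\Gamma_G)$. Proposition \ref{criterion} applies with $S_F=E$. \hfill$\Box$

\begin{Theorem}\label{t4}
Let $m>3$ be odd, let $n<m$ divide $m$, and put
$$T=\tr_{m/n},\qquad U(x)=\big[T(x)^{q+1}+T(x^{q+1})+T(x)\big]^{1/(q+1)}.$$
The function
\begin{align*}
F(x)={}&x^{q+1}+T(x^{q+1})+x^qT(x)+xT(x)^q\\
&+U(x)\big(x^q+T(x)^q+1\big)+U(x)^q\big(x+T(x)\big)
\end{align*}
is AB, and no power function is EA-equivalent to it.
\end{Theorem}
\emph{Proof.} Let $k=\F_{2^n}$ and $W=\ker T$. Since $m/n$ is odd, $K=k\oplus W$ and $T$ is the projection onto $k$. The space $W$ is stable under $w\mapsto w^q$ and under multiplication by $k$. For $w\in W$ write $G(w)=Q(w)+R(w)$ with $Q(w)\in k$ and $R(w)\in W$. Then, for $t\in k$,
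\begin{equation}\label{split}
G(t+w)=\underbrace{t^{q+1}+Q(w)}_{\in k}\;+\;\underbrace{R(w)+tw^q+t^qw}_{\in W}.
\end{equation}
The linear involution $\cL(x,y)=(x+T(x+y),\,y+T(x+y))$ exchanges the $k$-components of $x$ and $y$. For each $w$, the map $t\mapsto s=t^{q+1}+Q(w)$ permutes $k$. Hence $\cL(\Gamma_G)$ is the graph of
$$s+w\longmapsto t+R(w)+tw^q+t^qw,\qquad\text{where }t=(s+Q(w))^{1/(q+1)}.$$
This function is $F$. Indeed, for $x=s+w$ we have $T(x)=s$ and $x^qs+xs^q=sw^q+s^qw$. By (\ref{split}) with $s$ in place of $t$, the first line of the formula for $F$ equals $R(w)$, and $U(x)=t$. The second line is then $t(w^q+1)+t^qw$. Proposition \ref{criterion} applies with $S_F=k$. \hfill$\Box$

\medskip
\noindent\textbf{Remark 2} The condition $m>3$ in Theorem \ref{t4} excludes only $(m,n)=(3,1)$. It is implicit in \cite{BCP}, where the case $n=1$ is referred to Theorem \ref{t1}. It cannot be dropped: for $m=3$, $n=1$ and $q=2$ the formula gives $(x+1)^3+1$. \hfill$\Diamond$

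\medskip
\noindent\textbf{Remark 3} The other inequivalences which \cite{BCP} derives from algebraic degrees also follow. Whatever the value of $i$, the invariant $|S_F|$ equals $2$, $2$, $4$ and $2^n$ in the four theorems. So the functions of Theorem \ref{t3} are EA-inequivalent to those of Theorem \ref{t2}, and different $n$ in Theorem \ref{t4} give different EA-classes. Moreover $|S_G|=1$ and, for $m$ odd, $|S_{G^{-1}}|=2^m$. Thus for odd $m>3$ each divisor of $m$ gives its own EA-class in the CCZ-class of $G$, distinct from that of $G$. \hfill$\Diamond$

\section{Conclusion}

The inequivalence of the four classes to power functions has a single cause. For $m\ge4$ the graph of a Gold function determines its vertical subspace, and a change of coordinates can lead to a function EA-equivalent to a power function only if $y\mapsto L_1(0,y)$ is zero or bijective. Two questions are not addressed here:\\
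-- which dimensions of $S_F$ occur in the CCZ-class of a Gold function;\\
-- which other quadratic APN functions $F$ satisfy $V_F=\{0\}\times K$.

\begin{thebibliography}{99}

\bibitem{BC} T.~Berger and P.~Charpin. The permutation group of affine-invariant extended cyclic codes. \emph{IEEE Trans. Inform. Theory} 42, pp. 2194--2209, 1996.

\bibitem{Bud} L.~Budaghyan. The simplest method for constructing APN polynomials EA-inequivalent to power functions. Cryptology ePrint Archive 2007/058.

\bibitem{BCL} L.~Budaghyan, C.~Carlet and G.~Leander. Constructing new APN functions from known ones. Cryptology ePrint Archive 2007/063.

\bibitem{BCP} L.~Budaghyan, C.~Carlet and A.~Pott. New classes of almost bent and almost perfect nonlinear polynomials. arXiv:math/0506604; \emph{IEEE Trans. Inform. Theory} 52(3), pp. 1141--1152, 2006.

\bibitem{CP} A.~Canteaut and L.~Perrin. On CCZ-equivalence, extended-affine equivalence, and function twisting. Cryptology ePrint Archive 2018/713.

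\bibitem{CCZ} C.~Carlet, P.~Charpin and V.~Zinoviev. Codes, bent functions and permutations suitable for DES-like cryptosystems. \emph{Designs, Codes and Cryptography} 15(2), pp. 125--156, 1998.

\bibitem{Dem} U.~Dempwolff. Automorphism groups of power functions. \emph{J. Group Theory}, 2026, doi:10.1515/jgth-2023-0071.

\bibitem{EP} Y.~Edel and A.~Pott. On designs and multiplier groups constructed from almost perfect nonlinear functions. \emph{Cryptography and Coding}, Lecture Notes in Computer Science 5921, 2009.

\bibitem{Gold} R.~Gold. Maximal recursive sequences with 3-valued recursive crosscorrelation functions. \emph{IEEE Trans. Inform. Theory} 14, pp. 154--156, 1968.

\bibitem{JKK} J.~Jeong, N.~Koo and S.~Kwon. On the functions which are CCZ-equivalent but not EA-equivalent to quadratic functions over $\F_{p^n}$. arXiv:2306.13718.

\bibitem{KZ} C.~Kaspers and Y.~Zhou. A lower bound on the number of inequivalent APN functions. arXiv:2002.00673.

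\bibitem{Nyb} K.~Nyberg. Differentially uniform mappings for cryptography. \emph{EUROCRYPT'93}, Lecture Notes in Computer Science 765, pp. 55--64, 1994.

\bibitem{PPKZ} E.~Pasalic, A.~Polujan, S.~Kudin and F.~Zhang. Design and analysis of bent functions using $\mathcal{M}$-subspaces. arXiv:2304.13432.

\bibitem{Y12} S.~Yoshiara. Equivalences of quadratic APN functions. \emph{J. Algebraic Combin.} 35, pp. 461--475, 2012.

\bibitem{Y16} S.~Yoshiara. Equivalences of power APN functions with power or quadratic APN functions. \emph{J. Algebraic Combin.} 44, pp. 561--585, 2016.

\end{thebibliography}
\end{document}
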